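\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\mean}{\mathbf{m}}
\newcommand{\Tilt}{\mathcal{T}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\FE}{\mathsf{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\KL}[2]{\mathsf{KL}(#1\,\|\,#2)}
\newcommand{\dtv}[2]{d_{\mathrm{TV}}(#1,#2)}
\newcommand{\parhead}[1]{\medskip\noindent\textbf{#1}}
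\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Fish}{I}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Weak Log-Sobolev Inequalities and a Short Proof that\\ Simulated Annealing Samples from Spherical Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang, Mohanty, Rajaraman, and Wu proved that annealed Langevin diffusion samples from a spherical mixed $p$-spin glass up to the stochastic localization threshold, with total variation error and failure probability $e^{-\Omega(N^{1/5})}$. Their proof rests on covariance bounds that require evaluating partition functions to within a constant factor.

We give a short proof in which partition functions are needed only to within a factor $e^{o(N)}$. The main tool is a deterministic self-improvement principle. If the Gibbs measure of a smooth Hamiltonian is subgaussian up to such a factor, and satisfies a weak log-Sobolev inequality with any constant and exponentially small error, then it is exactly subgaussian, with a variance proxy that does not depend on that constant. This lets us undo stochastic localization in a bounded number of steps.

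The proof uses no TAP fixed points, approximate message passing, or random matrix spectra. It also improves both error bounds to $e^{-\Omega(N)}$, and allows an annealing schedule with a constant number of temperatures.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The usual way to sample from a Gibbs distribution $\dif\mu_H(\sigma)\propto e^{H(\sigma)}\dif\sigma$ is to run a Markov chain that has $\mu_H$ as its stationary law. For random Hamiltonians, such a chain may have traps of exponentially small mass. These rule out fast mixing from the worst starting point, even when a sensibly initialized chain never meets them. Spherical spin glasses are a basic example~\cite{BJ24}.

\parhead{Spherical spin glasses.}
Let $S_N=\sqrt N\cdot\mathbb S^{N-1}$. For $\gamma_2,\dots,\gamma_{p_*}\ge0$ and independent standard Gaussians $g_{i_1,\dots,i_p}$, the mixed $p$-spin Hamiltonian on $S_N$ and its mixture function are
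\begin{equation}\label{eq:ham}
H_N(\sigma)=\sum_{p=2}^{p_*}\frac{\gamma_p}{N^{(p-1)/2}}\sum_{i_1,\dots,i_p=1}^N g_{i_1,\dots,i_p}\sigma_{i_1}\cdots\sigma_{i_p},
\qquad \xi(s)=\sum_{p=2}^{p_*}\gamma_p^2s^p .
\end{equation}
We work under the stochastic localization condition of Huang, Montanari, and Pham~\cite{HMP24}:
\begin{equation}\label{eq:SL}
\xi''(s)<\frac1{(1-s)^2}\quad\text{for all }s\in[0,1).\tag{$\mathsf{SL}$}
\end{equation}

\parhead{Simulated annealing.}
\emph{Annealed Langevin diffusion} has an increment $\delta_N$, the reciprocal of an integer, and a stage length $T_N$. It starts from a uniform point of $S_N$. For $\beta=\delta_N,2\delta_N,\dots,1$ in turn, it runs the Langevin diffusion of $\mu_{\beta H_N}$ for time $T_N$. The main theorem of Huang, Mohanty, Rajaraman, and Wu is the following.

\begin{theorem}[\cite{HMRW24}]\label{thm:hmrw}
Assume \eqref{eq:SL}. For suitable $\delta_N=O(N^{-4/5})$ and $T_N=\Omega(N^{1/5})$, with probability $1-e^{-cN^{1/5}}$ over $H_N$, the output of annealed Langevin diffusion is within $e^{-cN^{1/5}}$ of $\mu_{H_N}$ in total variation.
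\end{theorem}

The proof in \cite{HMRW24} derives a weak Poincar\'e inequality from covariance bounds along stochastic localization, and the covariance bounds take most of the work. One conditions on a TAP fixed point using results of \cite{HMP24}, and cuts the sphere into slices of codimension two. On each slice, the partition function and second moment matrix are compared with those of the quadratic part of the Hamiltonian by a truncated second moment method. The quadratic part is then treated with random matrix theory.

We give a self-contained proof that omits all of these steps and has a stronger conclusion.

\begin{theorem}[See Theorem~\ref{thm:main}]\label{thm:intro}
Assume \eqref{eq:SL} and let $1/N\le\delta_N\le c$. With probability $1-e^{-cN}$ over $H_N$, annealed Langevin diffusion has total variation error at most $N^{3/2}e^{-cT_N}+e^{-cN}$.
\end{theorem}

Taking $\delta_N=1/\lceil N^{4/5}\rceil$ and $T_N=N^{1/5}$ gives Theorem~\ref{thm:hmrw}. Taking $T_N=N$ gives error $e^{-\Omega(N)}$, which \cite{HMRW24} predicted in a remark after their theorem. With $\delta_N$ constant, total diffusion time $O(\log N)$ gives any inverse polynomial error. We do not address the other results of \cite{HMRW24}, on covariance matrices in the full replica symmetric phase and on data-based initializations.

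\subsection{Coarse and exact subgaussianity}

For a distribution $\mu$ on $S_N$ with mean $\mean(\mu)$, let $\Lambda_\mu(v)=\log\E_\mu e^{\la v,\sigma\ra}$. We track the \emph{subgaussian defect}
\begin{equation}\label{eq:defect}
\Delta_K(\mu)=\sup_{v\in\R^N}\Big\{\Lambda_\mu(v)-\la v,\mean(\mu)\ra-\frac K2\|v\|^2\Big\}\ge0,
\end{equation}
and call $\mu$ \emph{$K$-subgaussian} if $\Delta_K(\mu)=0$. This exact property implies $\Cov(\mu)\preceq KI$. The coarse property $\Delta_K(\mu)=o(N)$ is much easier to verify, since it concerns only the leading order of free energies. We show that for smooth Hamiltonians the coarse property is enough:
\begin{quote}
\emph{A defect of $o(N)$ along stochastic localization implies a weak log-Sobolev inequality with exponentially small error.}
\end{quote}

\subsection{Related work}

\parhead{Weak functional inequalities and localization.}
We keep the outer plan of \cite{HMRW24}: prove a weak functional inequality at each temperature by stochastic localization~\cite{Eld13,CE22}, and chain warm starts. The passage to a planted model comes from \cite{AC08,EMS22}, and the use of log-concavity in a large field comes from \cite{HMP24}. Weak log-Sobolev inequalities were introduced in \cite{CGG07}.

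Lemma~\ref{lem:step} is a version, tolerant to exceptional tilts, of the two-scale argument of Bauerschmidt and Bodineau~\cite{BB19} and of the entropic stability of Chen and Eldan~\cite{CE22}. Its envelope of paraboloids is a standard device in extension problems~\cite{ALM18}. Wainwright~\cite{Wai25} also splits a diffusion sampler into strongly log-concave steps.

\parhead{Sampling from spin glasses.}
Gheissari and Jagannath~\cite{GJ19} proved rapid mixing for spherical models at sufficiently high temperature, and \cite{HMP24} sample under \eqref{eq:SL} by simulating stochastic localization. Much recent work concerns the Sherrington--Kirkpatrick model. Davies, Lee, Sandhu, and Shi~\cite{DLSS26} obtain a weak Poincar\'e inequality by comparison with a regular approximation of the localization process. Hou, Liu, and Yu~\cite{HLY26} and Du, Huang, Mohanty, and Rajaraman~\cite{DHMR26} analyze annealing for all $\beta<1$ with inverse polynomial errors, and \cite{Ope26} proves a spectral gap. These arguments go through the TAP free energy. The authors of \cite{DHMR26} remark that a strategy similar to theirs works for $p$-spin models up to the threshold \eqref{eq:SL}. We know of no other written proof of Theorem~\ref{thm:hmrw}.

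\parhead{Overlaps and replicas.}
Section~\ref{sec:overlap} follows the usual route to overlap concentration in Bayesian models; see \cite{Bar19,Eld20}. Section~\ref{sec:near} uses that the disorder stays strongly log-concave after conditioning on Gibbs samples. This fact appears in several recent works, for instance \cite{BM26,EA26}. Here it replaces the TAP-planted model of \cite{HMP24,HMRW24}. The function $\phi$ that results, and its concavity, are counterparts of their slice computations.

\subsection{Organization}
Section~\ref{sec:overview} outlines the proof and Section~\ref{sec:prelims} lists standard tools. Sections~\ref{sec:weak} and~\ref{sec:reverse} are deterministic. Section~\ref{sec:sampling} deduces the main theorem from two statements about the planted model, which are proved in Section~\ref{sec:coarse}.

\section{Technical overview}\label{sec:overview}

Stochastic localization replaces $\mu$ by the posterior law $\mu_t$ of $x\sim\mu$ given $tx+W_t$, where $W$ is a Brownian motion. At a large constant time $T$, the measure $\mu_T$ satisfies a weak log-Sobolev inequality (weak LSI) by convexity. Suppose we know that $\Delta_{K_0}(\mu_t)=o(N)$ for $0<t\le T$, with exponentially high probability. Put $K=4K_0+5$.

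\parhead{Backward induction.}
We alternate two implications.
\begin{enumerate}
\item \emph{A weak LSI makes $\mu_t$ exactly $K$-subgaussian.} By the weak LSI, the response of the mean to a small field is mostly realized by running Langevin diffusion for a constant time. Because the Hamiltonian is smooth, this finite-time response is nearly linear in the field up to strength $\eta\sqrt N$. At that strength the coarse bound controls it.
\item \emph{Exact subgaussianity moves the weak LSI from time $t$ to time $t-\frac1{2K}$.} The law of the field added during this interval is exponentially close to a strongly log-concave law.
\end{enumerate}
The parameters of the weak LSI get worse in each round, but $K$ does not. So we reach $t=0$ after $2KT$ rounds.

\parhead{How to bound the defect.}
Consider the tilt $\nu$ of $\mu_t$ that attains the supremum in \eqref{eq:defect}. By second-order optimality it has bounded covariance, so overlaps between its samples concentrate. We must show that $\KL{\nu}{\mu_t}$ is at least a constant times $\|\mean(\nu)-\mean(\mu_t)\|^2$, up to $o(N)$. If the means are far apart, this follows from a large deviation bound for the overlap. If they are close, we condition on many samples from $\mu_t$ and apply a first moment bound to boundedly many samples from $\nu$.

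\section{Preliminaries}\label{sec:prelims}

\parhead{Notation.}
\begin{itemize}
\item $\rho$ is the uniform distribution on $S_N$, and $R(\sigma,\tau)=\la\sigma,\tau\ra/N$ for $\sigma,\tau\in\R^N$.
\item $\dif\mu_H=Z^{-1}e^H\dif\rho$, where $Z=\int e^H\dif\rho$. The tilt $\Tilt_v\mu$ has density proportional to $e^{\la v,\sigma\ra}$ with respect to $\mu$.
\item $\Ent_\mu f=\E_\mu[f\log f]-\E_\mu f\log\E_\mu f$ and $\Fish_\mu f=\E_\mu[\|\nabla f\|^2/f]$. In $\Fish_\mu$ the gradient is spherical if $\mu$ lives on $S_N$. Elsewhere $\nabla$ is Euclidean.
\item $N$ is always sufficiently large. The constants $c,C>0$ do not depend on $N$ and may change between occurrences.
\end{itemize}

\subsection{Entropy and convexity}

We use Pinsker's inequality, the data processing inequality, and the entropy inequality
\begin{equation}\label{eq:DV}
\E_\nu g\le\KL\nu\mu+\log\E_\mu e^g .
\end{equation}
If $\mu$ is $K$-subgaussian, optimizing \eqref{eq:DV} over linear $g$ gives
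\begin{equation}\label{eq:stable}
\|\mean(\nu)-\mean(\mu)\|^2\le2K\,\KL\nu\mu .
\end{equation}

\begin{fact}[Bakry--\'Emery criterion and Herbst's bound; see \cite{BGL14,BL00,KM16}]\label{fact:BE}
Let $\alpha>0$ and let $\pi$ have density proportional to $e^{-V}$. Suppose that either the domain is $\R^d$ and $V-\frac\alpha2\|\cdot\|^2$ is convex, or the domain is $S_N$ or a cap smaller than a hemisphere, $V$ is smooth, and $\mathrm{Ric}+\nabla^2_{\mathrm{sp}}V\succeq\alpha I$. Then $\Ent_\pi f\le\frac1{2\alpha}\Fish_\pi f$ for bounded, positive, locally Lipschitz $f$. Moreover $\log\E_\pi e^{F-\E_\pi F}\le\|F\|_{\mathrm{Lip}}^2/(2\alpha)$ for Lipschitz $F$.
\end{fact}

On $S_N$ we have $\mathrm{Ric}=\frac{N-2}NI$ and $\nabla^2_{\mathrm{sp}}V(\sigma)=\nabla^2V(\sigma)|_{\sigma^\perp}-R(\sigma,\nabla V(\sigma))I$.

\subsection{Langevin diffusion and smooth Hamiltonians}

The Langevin diffusion of $\mu_H$ has generator $\Delta_{S_N}+\la\nabla_{\mathrm{sp}}H,\nabla_{\mathrm{sp}}\,\cdot\,\ra$ and is reversible for $\mu_H$. We write $\nu P_s$ for its law at time $s$ when started from $\nu$. For $w\in\R^N$ and smooth $f$, the divergence theorem on $S_N$ gives
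\begin{equation}\label{eq:ibp}
\E_{\mu_H}\big\la\nabla f+f\nabla H,\ w-R(\sigma,w)\sigma\big\ra=(N-1)\,\E_{\mu_H}[R(\sigma,w)f].
\end{equation}

\begin{definition}
A polynomial $H$ is \emph{$B$-smooth} if $\|\nabla^jH(\sigma)\|_\op\le BN^{1-j/2}$ for all $\sigma\in S_N$ and $j=0,1,2,3$. Here $\|\cdot\|_\op$ is the supremum of the absolute value of a multilinear form over unit vectors.
\end{definition}

By a union bound over a net, a $p$-tensor of independent standard Gaussians has norm $O_p(\sqrt N)$, both in expectation and with probability $1-e^{-N}$. Hence $\E\|H_N\|_\infty=O(N)$, and $H_N$ is $O(1)$-smooth with probability $1-e^{-cN}$.

\subsection{Stochastic localization}

\begin{fact}[\cite{Eld20,EM22}]\label{fact:SL}
Let $\mu$ be a distribution on $S_N$, let $x\sim\mu$, and let $y_t=tx+W_t$ for an independent standard Brownian motion $W$. The law of $x$ given $(y_s)_{s\le t}$ is $\mu_t=\Tilt_{y_t}\mu$. The mean $\mean(\mu_t)$ is a martingale, and $\frac{\dif}{\dif t}\E\|\mean(\mu_t)\|^2=\E\|\Cov(\mu_t)\|_F^2$.
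\end{fact}

\section{Weak functional inequalities}\label{sec:weak}

\begin{definition}
A distribution $\mu$ on $S_N$ satisfies an \emph{$(L,\eps)$-weak LSI} if, for all smooth $f>0$,
\[
\Ent_\mu f\le L\,\Fish_\mu f+\eps\|f\|_\infty .
\]
\end{definition}

\begin{lemma}\label{lem:decay}
If $\mu=\mu_H$ satisfies an $(L,\eps)$-weak LSI and $f=\dif\nu/\dif\mu$ is smooth and positive, then
\[
\KL{\nu P_s}\mu\le e^{-s/L}\,\KL\nu\mu+\eps\|f\|_\infty .
\]
\end{lemma}
\begin{proof}
The density of $\nu P_s$ is $f_s=P_sf\le\|f\|_\infty$. Thus $\frac\dif{\dif s}\Ent_\mu f_s=-\Fish_\mu f_s\le-\frac1L(\Ent_\mu f_s-\eps\|f\|_\infty)$, and we integrate.
\end{proof}

A weak LSI is homogeneous in $f$, so it suffices to check it for $0<f\le1$. For such $f$,
\begin{equation}\label{eq:ent-tv}
|\Ent_\pi f-\Ent_{\pi'}f|\le2\sqrt{\dtv\pi{\pi'}} .
\end{equation}
Indeed, on $[0,1]$ we have $-1\le x\log x\le0$ and $|x\log x-y\log y|\le\sqrt{|x-y|}$. The last bound is Cauchy--Schwarz with $\int_0^1(1+\log x)^2\dif x=1$.

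\begin{lemma}[Large fields]\label{lem:base}
Let $H$ be $B$-smooth with $B\ge1$, and let $\|y\|\ge16B\sqrt N$. Then $\mu=\Tilt_y\mu_H$ satisfies a $(1,2e^{-N/2})$-weak LSI.
\end{lemma}
\begin{proof}
Let $\mathcal C_r=\{\sigma\in S_N:\la y,\sigma\ra\ge r\|y\|\sqrt N\}$. Since $\rho(\mathcal C_{3/4})=(7/16)^{N/2+o(N)}\ge e^{-N}$,
\[
\mu(S_N\setminus\mathcal C_{1/2})\le\exp\big(N+2BN-\|y\|\sqrt N/4\big)\le e^{-N}.
\]
On $\mathcal C_{1/2}$, the spherical Hessian of $-H-\la y,\cdot\ra$ is at least $(8B-2B)I\succeq I$. Let $\mu'$ be $\mu$ conditioned on this cap. Fact~\ref{fact:BE} gives $\Ent_{\mu'}f\le\frac12\Fish_{\mu'}f\le\Fish_\mu f$, and \eqref{eq:ent-tv} finishes the proof.
\end{proof}

\section{Reversing stochastic localization}\label{sec:reverse}

\subsection{Weak log-Sobolev inequalities from subgaussian tilts}

\begin{lemma}[One step back]\label{lem:step}
Let $K\ge1$ and $\eps\le1/2$, and let $\mu$ be a distribution on $S_N$. Let $\pi$ be the law of $z=\frac{x}{2K}+\frac{g}{\sqrt{2K}}$ for independent $x\sim\mu$ and $g\sim\mathcal N(0,I_N)$. Suppose that with probability at least $1-\eps$ over $z\sim\pi$, the tilt $\Tilt_z\mu$ is $K$-subgaussian and satisfies an $(L,\eps)$-weak LSI. Then $\mu$ satisfies a $(2L,CN^2\eps^{1/8})$-weak LSI, where $C$ depends only on $K$.
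\end{lemma}
\begin{proof}
Write $\Lambda=\Lambda_\mu$ and $\mu_z=\Tilt_z\mu$, and let $A$ be the set of $z$ with the two stated properties. The density of $\pi$ is proportional to $e^{\Lambda(z)-K\|z\|^2}$. We first approximate it by a strongly log-concave density. Define
\[
\widetilde\Lambda(z)=\inf_{a\in A}\Big\{\Lambda(a)+\la\nabla\Lambda(a),z-a\ra+\frac K2\|z-a\|^2\Big\}.
\]
The function $\widetilde\Lambda-\frac K2\|\cdot\|^2$ is an infimum of affine functions, hence concave. So Fact~\ref{fact:BE} applies with $\alpha=K$ to the distribution $\widetilde\pi\propto e^{\widetilde\Lambda(z)-K\|z\|^2}$. Subgaussianity of $\mu_a$ for $a\in A$, and convexity of $\Lambda$, give the two bounds
\[
0\le\widetilde\Lambda(z)-\Lambda(z)\le\frac K2\dist(z,A)^2 .
\]
Wherever $\widetilde\Lambda$ is differentiable, we have for all $v$
\[
\Lambda(z)+\la\nabla\Lambda(z),v\ra\le\Lambda(z+v)\le\widetilde\Lambda(z+v)\le\widetilde\Lambda(z)+\la\nabla\widetilde\Lambda(z),v\ra+\frac K2\|v\|^2 .
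\]
Optimizing over $v$ yields $\|\nabla\Lambda(z)-\nabla\widetilde\Lambda(z)\|\le K\dist(z,A)$. Since $\pi(A)\ge1/2$, the set $A$ contains a point of norm $O(\sqrt N)$, so $\E_\pi\dist(z,A)^4=O(N^2)$. The log-Sobolev inequality for $\widetilde\pi$ and Cauchy--Schwarz now give
\[
\KL\pi{\widetilde\pi}\le\frac1{2K}\E_\pi\|\nabla\Lambda-\nabla\widetilde\Lambda\|^2\le\frac K2\E_\pi\dist(z,A)^2\le CN\sqrt\eps .
\]
Hence $\dtv\pi{\widetilde\pi}\le C\sqrt N\eps^{1/4}$.

Take $0<f\le1$ and set $F(z)=\E_{\mu_z}f$. Then $\nabla F=F\cdot(\mean(\mu_z^f)-\mean(\mu_z))$, where $\mu^f_z\propto f\mu_z$. So $\|\nabla F\|^2/F$ is at most $4N$ everywhere, and by \eqref{eq:stable} it is at most $2K\Ent_{\mu_z}f$ on $A$. Let $\lesssim$ denote inequality up to an additive $CN^2\eps^{1/8}$. By \eqref{eq:ent-tv},
\[
\Ent_\pi F\lesssim\Ent_{\widetilde\pi}F\le\frac1{2K}\Fish_{\widetilde\pi}F\lesssim\frac1{2K}\Fish_\pi F\lesssim\E_\pi\Ent_{\mu_z}f .
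\]
Finally, $\mu=\E_\pi\mu_z$ because $\mu_z$ is the law of $x$ given $z$. Therefore
\[
\Ent_\mu f=\E_\pi\Ent_{\mu_z}f+\Ent_\pi F\lesssim2\,\E_\pi\Ent_{\mu_z}f\lesssim2L\,\E_\pi\Fish_{\mu_z}f=2L\,\Fish_\mu f.\qedhere
\]
\end{proof}

\subsection{Subgaussianity from weak log-Sobolev inequalities}

\begin{lemma}[Self-improvement]\label{lem:improve}
For all $B,L,c>0$ there is $\eps>0$ such that the following holds for large $N$. If $H$ is $B$-smooth, $\mu_H$ satisfies an $(L,e^{-cN})$-weak LSI, and $\Delta_{K_0}(\mu_H)\le\eps N$, then $\mu_H$ is $(4K_0+5)$-subgaussian.
\end{lemma}

Smoothness enters through the next lemma. Fix a unit vector $u$, and let $P^\lambda_s$ be the Langevin semigroup of $\Tilt_{\lambda u}\mu_H$.

\begin{lemma}[Nearly linear response]\label{lem:response}
Let $H$ be $B$-smooth and $s_0>0$. There is $C_0=C_0(B,s_0)$ such that, for every initial law $\nu$,
\[
\Big|\frac{\dif^2}{\dif\lambda^2}\big\la u,\mean(\nu P^\lambda_{s_0})\big\ra\Big|\le\frac{C_0}{\sqrt N}\qquad\text{for }0\le\lambda\le\sqrt N .
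\]
\end{lemma}
\begin{proof}
We drive the diffusions for all $\lambda$ by the same random rotation. Let $A_s$ be the antisymmetric matrix whose entries above the diagonal are $\sqrt{2/N}$ times independent Brownian motions. Let the orthogonal matrix $O_s$ solve the Stratonovich equation $\dif O_s=(\circ\,\dif A_s)O_s$ with $O_0=I$. Put $l=\lambda/\sqrt N$ and consider the ordinary differential equation
\[
\dot U_s=O_s^\top b(O_sU_s,l),\qquad b(z,l)=(I-zz^\top)\big(N^{-1/2}\nabla H(\sqrt Nz)+lu\big),
\]
with $\sqrt NU_0\sim\nu$ independent of $A$. Its solution stays on the unit sphere. Since $\frac1N\sum_{i<j}(\sigma_i\partial_j-\sigma_j\partial_i)^2=\Delta_{S_N}$, the process $\sqrt NO_sU_s$ is the Langevin diffusion of $\Tilt_{\lambda u}\mu_H$.

For $\|z\|=1$ and $|l|\le1$, the first two derivatives of $b$ in $(z,l)$ have operator norm at most $C(B)$. Rotations preserve these norms. So $U'=\partial_lU$ and $U''=\partial_l^2U$ start at zero and satisfy
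\[
\|\dot U'_s\|\le C(1+\|U'_s\|),\qquad\|\dot U''_s\|\le C\|U''_s\|+C(1+\|U'_s\|)^2 .
\]
Gr\"onwall's inequality gives $\|U''_{s_0}\|\le C_0$ on every path. Thus $\|\partial_\lambda^2(\sqrt NO_{s_0}U_{s_0})\|\le C_0/\sqrt N$, and we take expectations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:improve}]
Set $s_0=L\log16$, $\eta=\min\{1,c/4,1/C_0\}$, $\eps=\eta^2$, and $\Theta=\eta\sqrt N$. Write $\mu=\mu_H$, fix a unit vector $u$, and define
\[
g(\sigma)=\la u,\sigma-\mean(\mu)\ra,\qquad\psi(\theta)=\log\E_\mu e^{\theta g},\qquad\mu^\theta=\Tilt_{\theta u}\mu,\qquad K_*=\sup_{0<\theta\le\Theta}\frac{\psi'(\theta)}\theta<\infty .
\]
The defect bound says that $\psi(\theta)\le\frac{K_0}2\theta^2+\Theta^2$, which is enough when $\theta\ge\Theta$. For $0\le\theta\le\Theta$ we have $\psi(\theta)\le K_*\theta^2/2$. So it remains to prove $K_*\le4K_0+5$.

Fix $\theta\in[N^{-2},\Theta]$. Let $\nu^\lambda=\mu^\theta P^\lambda_{s_0}$ and $\varphi(\lambda)=\E_{\nu^\lambda}g$. By stationarity, $\varphi(\theta)=\psi'(\theta)$. We bound $\varphi$ at the two ends of $[0,\Theta]$ and then interpolate. Note that $\KL{\mu^\theta}\mu=\theta\psi'(\theta)-\psi(\theta)\le\theta\psi'(\theta)$.

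\emph{At $\lambda=0$ we use the weak LSI.} Since $\dif\mu^\theta/\dif\mu\le e^{2\theta\sqrt N}\le e^{cN/2}$, Lemma~\ref{lem:decay} gives $\KL{\nu^0}\mu\le K_*\theta^2/16+e^{-cN/2}$. By \eqref{eq:DV},
\[
\varphi(0)\le\frac4\theta\big(\KL{\nu^0}\mu+\psi(\theta/4)\big)\le\Big(\frac38K_*+1\Big)\theta .
\]

\emph{At $\lambda=\Theta$ we use the defect bound.} Data processing gives $\KL{\nu^\Theta}{\mu^\Theta}\le\KL{\mu^\theta}{\mu^\Theta}$. Subtracting $\psi(\Theta)$ from both sides, this reads
\[
\KL{\nu^\Theta}\mu-\Theta\varphi(\Theta)\le\KL{\mu^\theta}\mu-\Theta\psi'(\theta)\le0 .
\]
By \eqref{eq:DV}, $2\Theta\varphi(\Theta)\le\KL{\nu^\Theta}\mu+\psi(2\Theta)\le\Theta\varphi(\Theta)+\psi(2\Theta)$. Hence $\varphi(\Theta)\le(2K_0+1)\Theta$.

By Lemma~\ref{lem:response}, $\varphi(\theta)$ exceeds the linear interpolant of $\varphi(0)$ and $\varphi(\Theta)$ by at most $C_0\theta\Theta/(2\sqrt N)\le\theta/2$. Therefore
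\[
\frac{\psi'(\theta)}\theta\le\frac38K_*+2K_0+\frac52\qquad\text{for }N^{-2}\le\theta\le\Theta .
\]
For smaller $\theta$, the ratio $\psi'(\theta)/\theta$ is the average of $\psi''$ over $[0,\theta]$. As $|\psi'''|\le8N^{3/2}$, it is within $1/2$ of its value at $\theta=N^{-2}$. Thus $K_*\le\frac38K_*+2K_0+3$, which gives $K_*\le4K_0+5$.
\end{proof}

\section{Sampling from spherical \texorpdfstring{$p$}{p}-spin models}\label{sec:sampling}

From now on $\xi$ satisfies \eqref{eq:SL}. We exclude the trivial case $\xi=0$.

\begin{theorem}\label{thm:main}
There are $c,L>0$, depending only on $\xi$, such that the following hold for large $N$.
\begin{enumerate}
\item[(a)] For each $\beta\in[0,1]$, with probability at least $1-e^{-cN}$, the measure $\mu_{\beta H_N}$ satisfies an $(L,e^{-cN})$-weak LSI.
\item[(b)] Let $1/N\le\delta_N\le c$ and $T_N>0$. With probability at least $1-e^{-cN}$ over $H_N$, the output law $\nu$ of annealed Langevin diffusion satisfies
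\[
\dtv\nu{\mu_{H_N}}\le N^{3/2}e^{-cT_N}+e^{-cN}.
\]
\end{enumerate}
\end{theorem}

\subsection{Null and planted models}

Let $\zeta(s)=\sum_{p=1}^{p_*}c_p^2s^p$ be a mixture function, possibly with a linear term. Set $\Phi(\sigma)=(c_pN^{-(p-1)/2}\sigma^{\otimes p})_{p\le p_*}$, so that $\la\Phi(\sigma),\Phi(\tau)\ra=N\zeta(R(\sigma,\tau))$. We consider Hamiltonians $H(\sigma)=\la Y,\Phi(\sigma)\ra$. In the \emph{null model}, $Y=G$ is a standard Gaussian vector. In the \emph{planted model}, $Y=\Phi(x)+G$ for an independent $x\sim\rho$.

The planted law of $Y$ has density $Ze^{-N\zeta(1)/2}$ with respect to the null law, and the law of $x$ given $Y$ is $\mu_H$. So, jointly with $Y$, the spike $x$ may be exchanged with a sample from $\mu_H$. This is the \emph{Nishimori identity}.

For $\zeta_{\beta,t}(s)=\beta^2\xi(s)+ts$, the planted Hamiltonian can be realized as
\begin{equation}\label{eq:planted}
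H_{\beta,t}(\sigma)=\beta H_N(\sigma)+\beta^2N\xi(R(x,\sigma))+\la y_t,\sigma\ra,\qquad y_t=tx+W_t .
\end{equation}
Let $\mu_{\beta,t}$ be its Gibbs measure. Given $H_{\beta,0}$, the process $(\mu_{\beta,t})_{t\ge0}$ is the stochastic localization of $\mu_{\beta,0}$. We need two statements about this model.

\begin{proposition}[Coarse subgaussianity]\label{prop:coarse}
For all $\beta_0\in(0,1]$ and $T>0$ there is $K_0$ with the following property. For every $t\in(0,T]$ and $\eps>0$ there is $c>0$ such that, for large $N$,
\[
\sup_{\beta\in[\beta_0,1]}\Pr\big[\Delta_{K_0}(\mu_{\beta,t})>\eps N\big]\le e^{-cN}.
\]
\end{proposition}

\begin{lemma}[From planted to null]\label{lem:transfer}
For every $c>0$ there is $c'>0$ such that the following holds for large $N$, all $\beta\in[0,1]$, and all measurable sets $\mathcal A$ of Hamiltonians. If $\Pr[H_{\beta,0}\in\mathcal A]\le e^{-cN}$, then $\Pr[\beta H_N\in\mathcal A]\le e^{-c'N}$.
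\end{lemma}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $B\ge1$ such that, with probability $1-e^{-cN}$, the Hamiltonians $H_N$ and $H_{\beta,0}$ for $\beta\in[0,1]$ are all $B$-smooth.

(a) For $\beta\le\beta_0:=1/(8B)$, Fact~\ref{fact:BE} applies to $\mu_{\beta H_N}$ with $\alpha=1/2$. For the remaining $\beta$, put $T=32B$, take $K_0$ from Proposition~\ref{prop:coarse}, and let $K=\lceil4K_0+5\rceil$. We prove the following for $t=T,\,T-\frac1{2K},\dots,0$ in turn.
\begin{quote}
$(*_t)$ There are $L_t,c_t>0$ such that, for large $N$ and each $\beta\in[\beta_0,1]$, the measure $\mu_{\beta,t}$ satisfies an $(L_t,e^{-c_tN})$-weak LSI with probability at least $1-e^{-c_tN}$.
\end{quote}
With probability $1-e^{-cN}$ we have $\|y_T\|\ge\la y_T,x\ra/\sqrt N\ge16B\sqrt N$. So Lemma~\ref{lem:base} gives $(*_T)$.

Assume $(*_t)$ with $t>0$, and let $t'=t-\frac1{2K}$. For a constant $B'$, the Hamiltonian $H_{\beta,t}$ is $B'$-smooth with probability $1-e^{-cN}$. Take $\eps$ from Lemma~\ref{lem:improve} with parameters $(B',L_t,c_t)$, and apply Proposition~\ref{prop:coarse} with this $\eps$. We find $c>0$ such that, with probability at least $1-e^{-2cN}$,
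\[
\mu_{\beta,t}\text{ is $K$-subgaussian and satisfies an $(L_t,e^{-cN})$-weak LSI.}
\]
By Markov's inequality, with probability at least $1-e^{-cN}$ over $(H_{\beta,0},y_{t'})$, this event has conditional probability at least $1-e^{-cN}$. Given $(H_{\beta,0},y_{t'})$, we have $\mu_{\beta,t}=\Tilt_z\mu_{\beta,t'}$, where $z=y_t-y_{t'}$ has the law $\pi$ of Lemma~\ref{lem:step} for $\mu=\mu_{\beta,t'}$. That lemma gives $(*_{t'})$.

After $2KT$ steps we reach $(*_0)$. Lemma~\ref{lem:transfer} carries it to the null model.

(b) Let $c_0$ be the exponent in (a), and write $\delta=\delta_N$ and $\pi_i=\mu_{i\delta H_N}$. By a union bound, with probability $1-e^{-cN}$, $H_N$ is $B$-smooth and every $\pi_i$ satisfies the weak LSI in (a). If $2B\delta\le\min\{1,c_0/2\}$, then $\log(\dif\pi_{i-1}/\dif\pi_i)\le2B\delta N\le\min\{N,c_0N/2\}$. Let $Q_i$ be the transition kernel of stage $i$. Lemma~\ref{lem:decay} and Pinsker's inequality give
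\[
\dtv{\pi_{i-1}Q_i}{\pi_i}\le\sqrt Ne^{-T_N/(2L)}+e^{-c_0N/4}.
\]
Markov kernels contract total variation, so the final error is at most the sum of these $1/\delta\le N$ terms.
\end{proof}

\section{Coarse subgaussianity of the planted model}\label{sec:coarse}

This section proves Proposition~\ref{prop:coarse} and Lemma~\ref{lem:transfer}. We work in the planted model with a mixture $\zeta$ that satisfies \eqref{eq:SL}, and write $\mu=\mu_H$ and $m=\mean(\mu)$. The \emph{replicas} $\tau^1,\tau^2,\dots$ are independent samples from $\mu$ given $Y$, and $R_{ij}=R(\tau^i,\tau^j)$. We write $o_P(1)$ for a term that tends to zero in probability as $N\to\infty$.

By \eqref{eq:SL}, the function $\frac s{1-s}-\zeta'(s)$ has derivative bounded below by a positive constant on $[0,1)$. So there is a unique $q=q(\zeta)\in[0,1)$ with
\begin{equation}\label{eq:q}
\zeta'(q)=\frac q{1-q}.
\end{equation}
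It is locally Lipschitz in the coefficients of $\zeta$, and $q=0$ exactly when $\zeta'(0)=0$. We use two further observations.

\parhead{Concentration.}
Let $F(H)$ be rotation invariant, with $|F(H)-F(H')|\le\|H-H'\|_\infty$. An example is $\log Z$. Given $x$, it is a $\sqrt{N\zeta(1)}$-Lipschitz function of $G$, and its conditional law does not depend on $x$. By Fact~\ref{fact:BE}, in both the null and the planted model,
\begin{equation}\label{eq:conc}
\log\E e^{\lambda(F-\E F)}\le\lambda^2N\zeta(1)/2\qquad\text{for all }\lambda\in\R .
\end{equation}
Also, by \eqref{eq:planted}, the map $\beta\mapsto\E F(H_{\beta,t})/N$ is Lipschitz on $[0,1]$, uniformly in $N$. So its pointwise convergence on an interval is automatically uniform.

\parhead{Conditioning on replicas.}
Let $\calG_k$ be the $\sigma$-algebra generated by $\tau^1,\dots,\tau^k$. The density of $Y$ given $\calG_k$ is proportional to
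\begin{equation}\label{eq:cond-law}
\exp\Big(-\frac12\|Y\|^2+\sum_{j\le k}\la Y,\Phi(\tau^j)\ra-(k-1)\log Z\Big).
\end{equation}
Since $\log Z$ is convex in $Y$, Fact~\ref{fact:BE} applies to this law with $\alpha=1$. The gradient of the exponent has conditional mean zero, and $\nabla_Y\log Z=\E_\mu\Phi$. So for each fixed $\sigma\in\R^N$,
\begin{equation}\label{eq:cond-mean}
\frac1N\E[H(\sigma)\mid\calG_k]=\sum_{j\le k}\zeta(R(\tau^j,\sigma))-(k-1)\,\E\big[\zeta(R(\tau^{k+1},\sigma))\mid\calG_k\big].
\end{equation}

\subsection{Overlap and free energy}\label{sec:overlap}

\begin{lemma}\label{lem:overlap}
We have $\E\|\Cov(\mu)\|_\op=o(N)$, $R(m,m)=q+o_P(1)$, and $R_{12}=q+o_P(1)$.
\end{lemma}
\begin{proof}
Each term in $R_{12}-R(m,m)=R(\tau^1-m,\tau^2)+R(m,\tau^2-m)$ has second moment at most $\E\|\Cov(\mu)\|_\op/N$. So the third claim follows from the first two.

Let $t=\zeta'(0)$. We vary this coefficient by stochastic localization, as in \eqref{eq:planted}, and write $m_s,\Sigma_s$ for the mean and covariance at time $s$. Fact~\ref{fact:SL} gives $\int_0^\infty\E\|\Sigma_s\|_F^2\,\dif s\le N$. Hence $\E\|\Sigma_s\|^2_F\le N^{3/2}$ at some time $s=t_+\in[t,t+N^{-1/2}]$ and, if $t>0$, at some time $s=t_-\in[t-N^{-1/2},t]$.

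Work at either of these times, and let $P(r)=(1-r)\zeta'(r)-r$. Apply \eqref{eq:ibp} to $\tau^1$, with $w=\tau^2$ and $f=P(R_{12})$. Evaluate $\E[\nabla H(\tau^1)\mid\calG_2]$ by differentiating \eqref{eq:cond-mean}, and divide by $N$. The result is
\[
\E\Big[P(R_{12})\Big(\zeta'(R_{12})(1-R_{12}^2)-\zeta'(R_{13})(R_{23}-R_{12}R_{13})-R_{12}\Big)\Big]=o(1).
\]
All three overlaps equal $R(m_s,m_s)+o_P(1)$, so this says $\E P(R(m_s,m_s))^2=o(1)$. The only zero of $P$ in $[0,1]$ is $q$. Thus $R(m_s,m_s)=q+o_P(1)$ for $s=t_\pm$.

Since $\E\|m_s\|^2$ increases with $s$, and $q=0$ if $t=0$, we get $\E R(m_t,m_t)\to q$. By the martingale property, $\E\|m_{t_+}-m_t\|^2=\E\|m_{t_+}\|^2-\E\|m_t\|^2=o(N)$, which gives the second claim. The law of total covariance gives $\E\|\Sigma_t\|_\op\le\E\|\Sigma_{t_+}\|_\op+\E\|m_{t_+}-m_t\|^2=o(N)$.
\end{proof}

\begin{lemma}\label{lem:free}
We have $\frac1N\E\log Z\to\FE(\zeta):=\frac12\big(\zeta(1)+\zeta(q)+q+\log(1-q)\big)$. Moreover, for every $\eta>0$ there is $c>0$ such that, for large $N$,
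\begin{equation}\label{eq:LD}
\Pr\big[|\zeta(R_{12})-\zeta(q)|>\eta\big]\le e^{-cN}.
\end{equation}
For $\zeta=\zeta_{\beta,t}$ with $\beta\le1$ and $t\le T$, the rate $c$ depends only on $\eta,\xi,T$.
\end{lemma}
\begin{proof}
Realize the planted Hamiltonian with mixture $b^2\zeta$ as $H^b(\sigma)=b\la G,\Phi(\sigma)\ra+b^2N\zeta(R(x,\sigma))$, with partition function $Z^b$. Then $\partial_bH^b=H^b/b+bN\zeta(R(x,\cdot))$ and $\E H^b(x)=b^2N\zeta(1)$. By the Nishimori identity and Lemma~\ref{lem:overlap}, applied to $b^2\zeta$,
\[
\frac\dif{\dif b}\frac1N\E\log Z^b\longrightarrow b\big(\zeta(1)+\zeta(q(b^2\zeta))\big)=\frac\dif{\dif b}\FE(b^2\zeta).
\]
The equality holds because the formula for $\FE$ is stationary in $q$, by \eqref{eq:q}. Integrating over $b\in[0,1]$ by bounded convergence proves the first claim.

Now let $b=1\pm\iota$, with $\iota$ so small that $b^2\zeta$ satisfies \eqref{eq:SL}. With probability $1-e^{-c\iota^4N}$, for both signs,
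\[
(H^b-H)(\tau^1)\le\log\frac{Z^b}Z+\iota^2N\le N(b-1)\big(\zeta(1)+\zeta(q)\big)+C\iota^2N,\qquad|H(\tau^1)-N\zeta(1)|\le\iota N .
\]
The first bound is Markov's inequality under $\mu$. The second uses \eqref{eq:conc} and the derivative of $\FE$ found above. The third holds because $H(\tau^1)$ has the law of the Gaussian $H(x)$. Substituting $H^b-H=(b-1)\big(H+bN\zeta(R(x,\cdot))\big)$ gives $|\zeta(R(x,\tau^1))-\zeta(q)|\le C\iota$. Since $R(x,\tau^1)$ has the law of $R_{12}$, this proves \eqref{eq:LD}. The constants $c,C$ are uniform over the compact family of mixtures in the statement.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
The log-likelihood ratio of the planted model to the null model is $F=\log Z-N\beta^2\xi(1)/2$. Here $q=0$, so Lemma~\ref{lem:free} shows that the relative entropy $\E_{\mathrm{pl}}F\ge0$ is $o(N)$, uniformly in $\beta$. For $\lambda>0$, \eqref{eq:DV} and \eqref{eq:conc} give
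\[
0\le\lambda\E_{\mathrm{pl}}F\le o(N)+\lambda\E_{\mathrm{null}}F+\lambda^2N\xi(1)/2 .
\]
As $\lambda$ is arbitrary, $\E_{\mathrm{null}}F\ge-o(N)$. Now $\Pr_{\mathrm{null}}[\mathcal A]\le\Pr_{\mathrm{null}}[F<-cN/2]+e^{cN/2}\Pr_{\mathrm{pl}}[\mathcal A]$, and the first term is exponentially small by \eqref{eq:conc}.
\end{proof}

\subsection{The worst tilt}\label{sec:worst}

For the rest of the paper, fix $\beta\in[\beta_0,1]$, $t\in(0,T]$, and $\zeta=\zeta_{\beta,t}$, so that $q>0$. Call a constant \emph{uniform} if it depends only on $\xi,\beta_0,T$. Rates of convergence in $N$ need not be uniform.

Fix $K>0$, and let $v=v(Y)$ be a measurably chosen maximizer in \eqref{eq:defect}. Put
\[
\nu=\Tilt_v\mu,\qquad m'=\mean(\nu),\qquad h=\frac1N\KL\nu\mu,\qquad d=\frac1N\|m'-m\|^2\le4 .
\]
The optimality conditions are $m'-m=Kv$ and $\Cov(\nu)\preceq KI$. Since $\KL\nu\mu=\la v,m'\ra-\Lambda_\mu(v)$, the first one gives
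\begin{equation}\label{eq:defect-dual}
\frac1N\Delta_K(\mu)=\frac d{2K}-h .
\end{equation}
Given $Y$, let $\sigma^1,\sigma^2,\dots$ be independent samples from $\nu$, independent of the replicas. Let $\ell=\log(\dif\nu/\dif\mu)$, an affine function with gradient $v$. The covariances of $\mu$ and $\nu$ have norm $o_P(N)$, so for $i\ne i'$,
\begin{equation}\label{eq:pure}
R(\sigma^i,\sigma^{i'})=R(m',m')+o_P(1),\quad R(\sigma^i,\tau^j)=R(m',m)+o_P(1),\quad\frac{\ell(\sigma^i)}N=h+o_P(1).
\end{equation}

The constants in the next two lemmas do not depend on $K$.

\begin{lemma}[Nearby tilts]\label{lem:near}
There are uniform $\delta,c_1>0$ such that $\Pr[\eps\le d\le\delta,\ h\le c_1d]\to0$ for every $\eps>0$.
\end{lemma}

\begin{lemma}[Distant tilts]\label{lem:far}
For this $\delta$, there is a uniform $c_2>0$ such that $\Pr[d\ge\delta,\ h\le c_2]\to0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:coarse}]
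Take $K=\max\{1/(2c_1),2/c_2\}$. By \eqref{eq:defect-dual} and the two lemmas, the bounded random variable $\Delta_K(\mu)/N$ is $o_P(1)$. To upgrade the probability, we remove the mean from the defect by symmetrizing:
\[
D(H)=\sup_w\big\{\Lambda_\mu(w)+\Lambda_\mu(-w)-K\|w\|^2\big\}.
\]
Since $\Lambda_\mu(-w)\ge-\la w,m\ra$, we have $\Delta_{2K}(\mu)\le D(H)\le2\Delta_K(\mu)$. Also, $D$ is rotation invariant and $|D(H)-D(H')|\le4\|H-H'\|_\infty$. So $\E D(H_{\beta,t})=o(N)$ uniformly in $\beta\in[\beta_0,1]$, and \eqref{eq:conc} proves the proposition with $K_0=2K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
Write $\widehat q=R(m,m)$, $r=R(m,m')$, and $q'=R(m',m')$. Then $r^2\le\widehat qq'$ and $d=\widehat q-2r+q'$. We claim that there is a uniform $\eta>0$ such that
\begin{equation}\label{eq:compact}
\max\big\{|\widehat q-q|,\ |\zeta(q')-\zeta(q)|,\ |\zeta(r)-\zeta(q)|\big\}\le2\eta\quad\Longrightarrow\quad d<\delta .
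\end{equation}
By compactness, it suffices to show that $d=0$ when the maximum vanishes, for all $(\beta,t)\in[\beta_0,1]\times[0,T]$. In that case $q'=q$, as $\zeta$ is strictly increasing on $[0,1]$, and so $|r|\le q$. If $t=0$, then $q=0=r$. If $t>0$, then $0=\zeta(q)-\zeta(r)\ge t(q-r)$, so again $r=q$. This proves \eqref{eq:compact}.

Let $c$ be the rate in \eqref{eq:LD} for this $\eta$. Changing measure from $\nu$ to $\mu$,
\[
\Pr\big[|\zeta(R(\sigma^1,\sigma^2))-\zeta(q)|>\eta\ \text{ and }\ \ell(\sigma^1),\ell(\sigma^2)\le cN/3\big]\le e^{2cN/3}e^{-cN}.
\]
The same bound holds with $R(\sigma^1,\tau^1)$ in place of $R(\sigma^1,\sigma^2)$. By \eqref{eq:pure} and Lemma~\ref{lem:overlap}, outside an event of vanishing probability, $h\le c/4$ implies the left side of \eqref{eq:compact}. Take $c_2=c/4$.
\end{proof}

\subsection{Nearby tilts}\label{sec:near}

It remains to prove Lemma~\ref{lem:near}. Describe $m'$ by its components along and orthogonal to $m$:
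\[
a=\frac{R(m',m)}{\sqrt{R(m,m)}},\qquad\omega=R(m',m')-a^2\ge0,
\]
with $a=0$ if $m=0$. Then $d=(a-\sqrt q)^2+\omega+o_P(1)$. Define
\begin{align*}
g(a)&=\zeta'(\sqrt q\,a)/\sqrt q,&\kappa(a,\omega)&=\zeta(a^2+\omega)-\zeta(a^2)-(1-q)g(a)^2\omega,\\
M(a)&=\zeta(\sqrt q\,a)+(1-q)a\,g(a),&\phi(a)&=M(a)+\tfrac12\kappa(a,1-a^2)+\tfrac12\log(1-a^2).
\end{align*}
Below, $M$ arises as a conditional mean and $\kappa$ as a covariance. By \eqref{eq:q}, $g(\sqrt q)=\sqrt q/(1-q)$, and hence $\phi(\sqrt q)=\FE(\zeta)$. For an integer $n\ge2$, and with $\bar\omega=\omega/(1-a^2)$, let
\[
J_n(a,\omega)=\phi(\sqrt q)-\phi(a)-\frac{n-1}2\kappa(a,\omega)-\frac1{2n}\log\Big((1-\bar\omega)^{n-1}\big(1+(n-1)\bar\omega\big)\Big).
\]

\begin{lemma}[First moment bound]\label{lem:moment}
For all fixed $n\ge2$ and $\eps>0$,
\[
\Pr\big[a^2+\omega\le\tfrac{1+q}2,\ \ h<J_n(a,\omega)-\eps\big]\to0 .
\]
\end{lemma}

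\begin{lemma}[Quadratic growth]\label{lem:calculus}
There are uniform $\delta_1,c_3\in(0,1)$ with the following property. Let $a,\omega$ be real numbers, $n\ge2$, and $\alpha=a-\sqrt q$. If $\alpha^2\le\delta_1$ and $0\le n\omega\le\delta_1$, then $a^2+\omega\le\frac{1+q}2$ and $J_n(a,\omega)\ge c_3\big(\alpha^2+(n-1)\omega^2\big)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
Let $\delta=\delta_1/4$ and $\widetilde d=\alpha^2+\omega=d+o_P(1)$. On the event $\eps\le d\le\delta$, we may assume that $d/2\le\widetilde d\le\delta_1/3$. Choose $n=\lfloor\delta_1/\widetilde d\rfloor$, so that $n\omega\le\delta_1$ and $n-1\ge\delta_1/(3\widetilde d)$. Lemma~\ref{lem:calculus} and $\alpha^2\le\widetilde d$ give
\[
J_n(a,\omega)\ge\frac{c_3\delta_1}{3\widetilde d}(\alpha^4+\omega^2)\ge\frac{c_3\delta_1}6\widetilde d\ge\frac{c_3\delta_1}{12}d .
\]
Set $c_1=c_3\delta_1/24$, and apply Lemma~\ref{lem:moment} with error $c_1\eps/2$ to each of the finitely many $n\le2\delta_1/\eps$.
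\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
We condition on $k$ replicas, and let $k\to\infty$ after $N\to\infty$. Write $X\approx X'$ if $\lim_k\limsup_N\Pr[|X-X'|>\eta]=0$ for all $\eta>0$. Constants in this proof need not be uniform.

Let $\bar\tau=\frac1k\sum_{j\le k}\tau^j$ and $\mathbf e=\sqrt N\bar\tau/\|\bar\tau\|$. Decompose any vector as $\sigma=a_\sigma\mathbf e+\sigma_\perp$ with $\sigma_\perp\perp\mathbf e$. Let $\Gamma$ be the $n\times n$ matrix with entries $R(\sigma^i_\perp,\sigma^{i'}_\perp)$. By Lemma~\ref{lem:overlap} and \eqref{eq:pure}, for $i\ne i'$,
\begin{equation}\label{eq:geometry}
a_{\sigma^i}\approx a,\qquad\max_{j\le k}|R(\tau^j,\sigma^i_\perp)|\approx0,\qquad\Gamma_{ii}\approx1-a^2,\qquad\Gamma_{ii'}\approx\omega .
\end{equation}
Before taking the first moment, we subtract from $H$ two terms that the replicas nearly determine. Put $\mathbf w=\frac1k\sum_{j\le k}\nabla H(\tau^j)$ and $\lambda(a)=\zeta'(\sqrt q\,a)/\zeta'(q)$. The expression
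\[
H(\sigma)-H(a_\sigma\mathbf e)-\lambda(a_\sigma)\la\mathbf w,\sigma_\perp\ra
\]
is linear in $Y$ once the replicas are fixed. Write it as $\la Y,\Psi(\sigma)\ra$, where $\Psi(\sigma)$ is $\calG_k$-measurable. Let $\bar Y=\E[Y\mid\calG_k]$ and $\bar H=\la\bar Y,\Phi(\cdot)\ra$.

\parhead{Step 1: the first moment.}
Consider the function of $\sigma^1,\dots,\sigma^n$ given by
\[
X=\sum_{i\le n}\la Y-\bar Y,\Psi(\sigma^i)\ra-\frac12\Big\|\sum_{i\le n}\Psi(\sigma^i)\Big\|^2-\frac{N-n-2}2\log\det\Gamma .
\]
Apply Herbst's bound to the conditional law \eqref{eq:cond-law} and a linear function of $Y$. This gives
\[
\E\int e^X\dif\rho^{\otimes n}\le\E\int(\det\Gamma)^{-(N-n-2)/2}\dif\rho^{\otimes n}=N^{O(1)}.
\]
For the last step, Gram--Schmidt shows that under $\rho^{\otimes n}$, $\det\Gamma$ is a product of independent $\mathrm{Beta}(\frac{N-i}2,\frac i2)$ variables for $i=1,\dots,n$. The $i$-th factor contributes $O(N^{i/2})$.

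The left side is the expectation of $e^X/\prod_i\frac{\dif\nu}{\dif\rho}(\sigma^i)$ when the $\sigma^i$ are drawn from $\nu$. So by Markov's inequality, with probability $1-o(1)$,
\begin{equation}\label{eq:markov}
X\le\sum_{i\le n}\big(H(\sigma^i)-\log Z+\ell(\sigma^i)\big)+\sqrt N .
\end{equation}

\parhead{Step 2: the linear term.}
We claim that
\begin{equation}\label{eq:linear}
\frac1N\la Y-\bar Y,\Psi(\sigma^i)\ra\approx\frac1N(H-\bar H)(\sigma^i)\approx\frac1NH(\sigma^i)-M(a).
\end{equation}
The coefficients of the polynomial $s\mapsto(H-\bar H)(s\mathbf e)$ are conditionally centered, $O(\sqrt N)$-Lipschitz functions of $Y$. By \eqref{eq:cond-law} and Herbst's bound, the polynomial is $o_P(N)$ uniformly on $[-1,1]$.

Next, \eqref{eq:ibp} with $f=1$ gives $\E_\mu\nabla H=\E_\mu\big[\big(R(\sigma,\nabla H(\sigma))+\frac{N-1}N\big)\sigma\big]$. By the Nishimori identity, $R(\tau^1,\nabla H(\tau^1))$ is Gaussian with mean $\zeta'(1)$ and variance $O(1/N)$. So given $Y$, the vectors $\nabla H(\tau^j)-(1+\zeta'(1))\tau^j$ are i.i.d., and their conditional mean has expected squared norm $O(1)$. Each of them has expected squared norm $O(N)$. Averaging them and projecting orthogonally to $\bar\tau$ gives $\E\|\mathbf w_\perp\|^2=O(1+N/k)$. The same bound holds for $\E[\mathbf w_\perp\mid\calG_k]$. Together with the previous paragraph, this proves the first relation in \eqref{eq:linear}.

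For the second, let $b_k=\frac{kq}{1+(k-1)q}$. All overlaps between distinct replicas tend to $q$. So the projection of $\tau^{k+1}$ onto the span of $\tau^1,\dots,\tau^k$ is within $o_P(\sqrt N)$ of $b_k\bar\tau$. Given $\calG_k$, the orthogonal component has a rotation invariant law in the complement of the span. Thus
\[
\sup_{\sigma\in S_N}\E\big[\,|R(\tau^{k+1},\sigma)-b_kR(\bar\tau,\sigma)|\ \big|\ \calG_k\big]=o_P(1).
\]
Put $r=\sqrt q\,a$. For fixed $k$, \eqref{eq:cond-mean} and \eqref{eq:pure} now give $\frac1N\bar H(\sigma^i)=k\zeta(r)-(k-1)\zeta(b_kr)+o_P(1)$. Since $k(1-b_k)\to(1-q)/q$, the main term tends to $\zeta(r)+\frac{1-q}qr\zeta'(r)=M(a)$, uniformly in $|a|\le1$. This proves \eqref{eq:linear}.

\parhead{Step 3: the quadratic term.}
The inner product $\la\Psi(\sigma),\Psi(\sigma')\ra$ is a covariance in the null model, with all points held fixed. In that model $\E H(\sigma)H(\tau)=N\zeta(R(\sigma,\tau))$, and differentiating gives
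\begin{align*}
\tfrac1N\E\, H(\sigma)\la\nabla H(\tau),w\ra&=\zeta'(R(\sigma,\tau))R(\sigma,w),\\
\tfrac1N\E\,\la\nabla H(\tau),w\ra\la\nabla H(\tau'),w'\ra&=\zeta'(R(\tau,\tau'))R(w,w')+\zeta''(R(\tau,\tau'))R(\tau',w)R(\tau,w').
\end{align*}
By \eqref{eq:geometry}, the $\zeta''$ terms are negligible. Pairs of equal replicas contribute $O(1/k)$. Therefore, for all $i,i'\le n$,
\[
\frac1N\la\Psi(\sigma^i),\Psi(\sigma^{i'})\ra\approx\zeta(a^2+\Gamma_{ii'})-\zeta(a^2)-\big(2\lambda(a)\zeta'(\sqrt q\,a)-\lambda(a)^2\zeta'(q)\big)\Gamma_{ii'}=\kappa(a,\Gamma_{ii'}).
\]

\parhead{Step 4: conclusion.}
By \eqref{eq:geometry}, $\det\Gamma\approx(1-a^2-\omega)^{n-1}(1-a^2+(n-1)\omega)$. This is bounded away from zero on the event $a^2+\omega\le\frac{1+q}2$. On that event, Steps 2 and 3 give
\[
\frac1{nN}\Big(X-\sum_{i\le n}H(\sigma^i)\Big)\approx J_n(a,\omega)-\phi(\sqrt q).
\]
Also $\frac1N\log Z\approx\FE(\zeta)=\phi(\sqrt q)$ by Lemma~\ref{lem:free} and \eqref{eq:conc}, and $\frac1N\ell(\sigma^i)\approx h$. Substituting in \eqref{eq:markov}, the event in the lemma has vanishing probability as $N\to\infty$ and then $k\to\infty$. That event does not involve $k$, so the lemma follows.
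\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:calculus}]
Let $\vartheta=\max_{s\in[0,1]}(1-s)^2\xi''(s)$, which is less than $1$ by \eqref{eq:SL}. By \eqref{eq:q}, $t\le\frac q{1-q}\le\xi'(1)+T$. So $1-q$ is uniformly bounded below. The polynomial $g$, whose constant term is $t/\sqrt q$, then has uniformly bounded coefficients. Hence the Taylor remainders below are uniform, and $a^2+\omega\le\frac{1+q}2$ when $\delta_1$ is small.

Let $Q(a)=\zeta'(a^2)-(1-q)g(a)^2$. From $g(\sqrt q)=\frac{\sqrt q}{1-q}$ and $g'(\sqrt q)=\zeta''(q)$ we get $Q(\sqrt q)=Q'(\sqrt q)=0$. Differentiating $\phi$ and collecting terms,
\[
\phi'(a)=\Big(g(a)-\frac a{1-a^2}\Big)\Big(1-(1-q)(1-a^2)g'(a)\Big)-a\,Q(a).
\]
The first factor vanishes at $a=\sqrt q$. Hence $\phi'(\sqrt q)=0$ and
\[
\phi''(\sqrt q)=\Big(\zeta''(q)-\frac{1+q}{(1-q)^2}\Big)\big(1-(1-q)^2\zeta''(q)\big)\le-(1-\vartheta)^2 .
\]
So $\phi(\sqrt q)-\phi(a)\ge\frac14(1-\vartheta)^2\alpha^2$ when $\delta_1$ is small. Next, as $\zeta''$ is nondecreasing on $[0,1]$,
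\[
\kappa(a,\omega)\le Q(a)\omega+\frac12\zeta''(a^2+\omega)\omega^2\le C\alpha^2\omega+\frac{\vartheta\bar\omega^2}{2(1-\bar\omega)^2}.
\]
Finally, the bounds $\log(1-s)\le-s-\frac{s^2}2$ for $0\le s<1$ and $\log(1+s)\le s-\frac{s^2}2+\frac{s^3}3$ for $s\ge0$ show that the logarithm in $J_n$ is at most $-\frac{n(n-1)}2\bar\omega^2(1-n\bar\omega)$. Altogether,
\[
J_n(a,\omega)\ge\Big(\frac{(1-\vartheta)^2}4-Cn\omega\Big)\alpha^2+\frac{(n-1)\bar\omega^2}4\Big(1-n\bar\omega-\frac\vartheta{(1-\bar\omega)^2}\Big).
\]
Since $\omega\le\bar\omega\le C\omega$ and $n\omega\le\delta_1$, both factors in large parentheses are uniformly positive for small $\delta_1$.
\end{proof}

\begin{thebibliography}{HMRW24}
\small

\bibitem[AC08]{AC08} D.~Achlioptas and A.~Coja-Oghlan. Algorithmic barriers from phase transitions. In \emph{FOCS}, 2008.

\bibitem[ALM18]{ALM18} D.~Azagra, E.~Le~Gruyer, and C.~Mudarra. Explicit formulas for $C^{1,1}$ and $C^{1,\omega}_{\mathrm{conv}}$ extensions of $1$-jets in Hilbert and superreflexive spaces. \emph{J. Funct. Anal.}, 2018.

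\bibitem[Bar19]{Bar19} J.~Barbier. Overlap matrix concentration in optimal Bayesian inference. arXiv:1904.02808.

\bibitem[BB19]{BB19} R.~Bauerschmidt and T.~Bodineau. A very simple proof of the LSI for high temperature spin systems. \emph{J. Funct. Anal.}, 2019.

\bibitem[BGL14]{BGL14} D.~Bakry, I.~Gentil, and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem[BJ24]{BJ24} G.~Ben~Arous and A.~Jagannath. Shattering versus metastability in spin glasses. \emph{Comm. Pure Appl. Math.}, 2024.

\bibitem[BL00]{BL00} S.~Bobkov and M.~Ledoux. From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities. \emph{Geom. Funct. Anal.}, 2000.

\bibitem[BM26]{BM26} J.~Boursier and J.-C.~Mourrat. Free energy of non-convex multi-species Ising spin glasses with external fields. arXiv:2610.18350.

\bibitem[CE22]{CE22} Y.~Chen and R.~Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. In \emph{FOCS}, 2022.

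\bibitem[CGG07]{CGG07} P.~Cattiaux, I.~Gentil, and A.~Guillin. Weak logarithmic Sobolev inequalities and entropic convergence. \emph{Probab. Theory Related Fields}, 2007.

\bibitem[DHMR26]{DHMR26} H.~Du, B.~Huang, S.~Mohanty, and A.~Rajaraman. Sampling from the Sherrington--Kirkpatrick model up to criticality. arXiv:2610.17717.

\bibitem[DLSS26]{DLSS26} E.~Davies, H.~Lee, J.~S.~Sandhu, and J.~Shi. Weak Poincar\'e inequalities via approximate stochastic localization: application to sampling the Sherrington--Kirkpatrick model. arXiv:2607.08160.

\bibitem[EA26]{EA26} The local overlap law for the Edwards--Anderson model in high dimension. Preprint, arXiv:2612.47098.

\bibitem[Eld13]{Eld13} R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.}, 2013.

\bibitem[Eld20]{Eld20} R.~Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. \emph{Probab. Theory Related Fields}, 2020.

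\bibitem[EM22]{EM22} A.~El~Alaoui and A.~Montanari. An information-theoretic view of stochastic localization. \emph{IEEE Trans. Inform. Theory}, 2022.

\bibitem[EMS22]{EMS22} A.~El~Alaoui, A.~Montanari, and M.~Sellke. Sampling from the Sherrington--Kirkpatrick Gibbs measure via algorithmic stochastic localization. In \emph{FOCS}, 2022.

\bibitem[GJ19]{GJ19} R.~Gheissari and A.~Jagannath. On the spectral gap of spherical spin glass dynamics. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 2019.

\bibitem[HLY26]{HLY26} Z.~Hou, J.~Liu, and Y.~Yu. Simulated annealing and weak Poincar\'e inequalities with inverse-polynomial accuracy for the Sherrington--Kirkpatrick model. arXiv:2610.09882.

\bibitem[HMP24]{HMP24} B.~Huang, A.~Montanari, and H.~T.~Pham. Sampling from spherical spin glasses in total variation via algorithmic stochastic localization. arXiv:2404.15651.

\bibitem[HMRW24]{HMRW24} B.~Huang, S.~Mohanty, A.~Rajaraman, and D.~X.~Wu. Weak Poincar\'e inequalities, simulated annealing, and sampling from spherical spin glasses. arXiv:2411.09075.

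\bibitem[KM16]{KM16} A.~Kolesnikov and E.~Milman. Riemannian metrics on convex sets with applications to Poincar\'e and log-Sobolev inequalities. \emph{Calc. Var. Partial Differential Equations}, 2016.

\bibitem[Ope26]{Ope26} OpenAI. A spectral gap throughout the high-temperature Sherrington--Kirkpatrick phase. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[Wai25]{Wai25} M.~J.~Wainwright. Fast score-based sampling via log-concave reductions. arXiv:2512.24152.

\end{thebibliography}

\end{document}
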